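\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsfonts}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{On the spin fillings of a family of small Seifert fibered spaces with $b_{1}=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Joh}, Johnson uses involutive Heegaard Floer homology to prove that the small Seifert fibered spaces $N_{j}$ of Hedden, Kim, Mark, and Park bound no smooth negative semi-definite spin 4-manifold, and hence are not $0$-surgery on a knot in $S^3$. We give a short proof of this theorem which uses no Floer homology. We cap off a spin filling with a plumbing, trade a chain of three $(-2)$-spheres for a single $(+4)$-sphere, and apply the theorems of Rokhlin and Furuta to the resulting closed spin manifold. The same construction shows that every smooth spin filling of $N_{j}$ has $b^{+}\geq 8(j-1)/9$.
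\end{abstract}

\maketitle

\section{Introduction}

A 3-manifold obtained by $0$-surgery on a knot in $S^3$ has first homology $\Z$, and its fundamental group is normally generated by one element. In \cite{HKMP}, Hedden, Kim, Mark, and Park show that the small Seifert fibered spaces
\begin{align*}
    N_{j}=S^2\left(-2,\ -(8j-1),\ \frac{16j-2}{8j+1}\right),\qquad j\geq 1,
\end{align*}
have both of these properties. Nevertheless, when $j$ is odd, the Rokhlin invariants of the two spin structures on $N_{j}$ prevent it from being $0$-surgery on a knot (see \cite[Theorem 7.3]{HKMP}). Johnson removed the parity assumption and strengthened the conclusion. The goal of this paper is to give a simpler proof of his theorem.

\begin{thm*}[A]
\textup{(See \cite[Theorem (E)]{Joh}.)} Let $j$ be any positive integer. No smooth compact negative semi-definite spin 4-manifold has oriented boundary $N_{j}$. In particular, $N_{j}$ is not the result of $0$-surgery on a knot in $S^3$.
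\end{thm*}

The only earlier proof we know of is the one in \cite{Joh}. It introduces involutive correction terms for 3-manifolds with $H_{1}\cong\Z$ and adapts lattice cohomology to semi-definite plumbings. It then determines $HFI^{+}(-N_{j})$ by analyzing paths of characteristic vectors in two plumbings and computing a Turaev torsion. We neither use nor recover these Floer theoretic results.

Our proof rests instead on an observation about the standard negative semi-definite plumbing $P$ bounded by $-N_{j}$. Its intersection form has just two characteristic elements mod 2, and each is supported on a chain of three $(-2)$-spheres. A neighborhood of such a chain has the same boundary as a neighborhood of a $(+4)$-sphere, but induces the other spin structure on it. So if we glue $P$ to a spin filling of $N_{j}$, a single exchange makes the closed manifold spin, and it raises $b^{+}$ by only $1$, whatever the value of $j$. A negative semi-definite filling would thus yield a closed spin 4-manifold with $b^{+}\in\{1,2\}$ and negative signature, and no such manifold exists. This last fact, a consequence of the theorems of Rokhlin and Furuta, is our only input beyond elementary Kirby calculus and algebraic topology.

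With no extra work, we also obtain a constraint on arbitrary spin fillings:

\begin{thm*}[B]
If $X$ is a smooth compact spin 4-manifold with oriented boundary $N_{j}$, then
\begin{align*}
    9b^{+}(X)\geq b^{-}(X)+8(j-1).
\end{align*}
\end{thm*}

The general strategy of closing up a spin 4-manifold and applying Furuta's theorem is well established. The closest precedents are the work of Ue on spin fillings of spherical 3-manifolds (see \cite{Ue}) and of Donald on embeddings of Seifert fibered spaces, including some with $b_{1}>0$ (see \cite{Donald}). Donald and Vafaee apply the strategy to $0$-surgeries to obstruct sliceness in \cite{DV}, and Liu and Piccirillo combine it with spin fillings of lens spaces to bound surgery numbers in \cite{LP}. The idea of cutting out a characteristic surface and gluing in a spin manifold is also known. It goes back to Kervaire and Milnor in \cite{KM}, and is used together with Furuta's theorem in \cite[Section 10]{LRS}. What we add is the observation that for $N_{j}$ the replacement is small enough, for both spin structures, to give all of Theorem (A).

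\subsection{Organization of the paper}
In section \ref{section: closed}, we state the facts we need about closed spin 4-manifolds and describe the exchange. In section \ref{section: plumbings}, we construct $P$ and find its characteristic elements. In section \ref{section: fillings}, we prove Theorems (A) and (B).

\section{Closed spin 4-manifolds}\label{section: closed}
In this section, we recall the theorems of Rokhlin and Furuta. We then give a way to turn certain non-spin 4-manifolds into spin ones.

\subsection{Notation/Conventions}
\begin{itemize}
    \item Manifolds are smooth, compact, connected, and oriented unless we say otherwise. Nothing is assumed about their fundamental groups. We write $\F=\Z_{2}$.

    \item For a 4-manifold $X$, we let $b^{+}(X)$ and $b^{-}(X)$ be the largest dimensions of a positive and of a negative definite subspace of $H_{2}(X;\Q)$, and $\sigma(X)=b^{+}(X)-b^{-}(X)$. Thus, $X$ is negative semi-definite exactly when $b^{+}(X)=0$.

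    \item $S^2(r_{1},r_{2},r_{3})$ denotes surgery on a $0$-framed unknot together with three of its meridians, which have coefficients $r_{1},r_{2},r_{3}$.

    \item We use slam dunks and Rolfsen twists as in \cite[Section 5.3]{GS}. A $(\pm1)$-twist along an unknotted component changes its coefficient from $p/q$ to $p/(q\pm p)$, and adds $\pm 1$ to the coefficient of a component passing once through its spanning disk.
\end{itemize}

\subsection{The theorems of Rokhlin and Furuta}

\begin{thm}[{See \cite{Rok} and \cite[Theorem 1]{Fur}}]\label{thm: closed}
Let $W$ be a closed spin 4-manifold.
\begin{enumerate}
    \item $\sigma(W)$ is divisible by $16$.
    \item If the intersection form of $W$ is indefinite, then $b_{2}(W)\geq \frac{5}{4}|\sigma(W)|+2$.
\end{enumerate}
\end{thm}

Since $b_{2}=2b^{+}-\sigma$ and $|\sigma|\geq-\sigma$, the inequality in (2) implies
\begin{align}\label{eq: furuta}
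    b^{+}(W)\geq 1-\frac{\sigma(W)}{8}.
\end{align}

\subsection{Exchanging a chain for a sphere}
Let $A$ be the linear plumbing of three spheres with weights $(-2,-2,-2)$, and let $D$ be the disk bundle over $S^2$ with Euler number $+4$.

\begin{lem}\label{lem: exchange}
Suppose $Z$ is a closed non-spin 4-manifold containing a copy of $A$ such that $Z-\Int A$ is spin. Then there is a closed spin 4-manifold $W$ with
\begin{align*}
    b^{+}(W)=b^{+}(Z)+1\hspace{2em}\text{and}\hspace{2em}b^{-}(W)=b^{-}(Z)-3.
\end{align*}
\end{lem}

\begin{proof}
Two slam dunks show that $L=\partial A$ is $(-4/3)$-surgery on the unknot. A $(+1)$-twist changes the coefficient $4/(-3)$ to $4/1$. This identifies $L$ with $\partial D$ as an oriented manifold, so we can form
\begin{align*}
    W=(Z-\Int A)\cup_{L}D.
\end{align*}
Since $H_{1}(L;\Z)\cong\Z_{4}$, there are exactly two spin structures on $L$. Both $A$ and $D$ are spin, being simply connected with even intersection form. They induce different spin structures on $L$, for otherwise $A\cup_{L}-D$ would be a closed spin manifold of signature $-4$, contrary to Theorem \ref{thm: closed}(1). Hence, each spin structure on $L$ extends over $A$ or over $D$.

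Choose a spin structure on $Z-\Int A$. It does not extend over $A$, because $Z$ is not spin. Therefore, it extends over $D$, and $W$ is spin. Finally, $L$ is a rational homology sphere, so the rational intersection forms of $Z$ and $W$ split along $L$. We have removed a negative definite summand of rank $3$ and added a positive definite summand of rank $1$.
\end{proof}

\section{The plumbing}\label{section: plumbings}
In this section, we describe the cap. Fix $j\geq 1$ and let $P$ be the plumbing of disk bundles over spheres along the following tree, in which $e$ has weight $-2j-1$ and all other vertices have weight $-2$:

\begin{center}
\begin{tikzpicture}[x=1.45cm,y=1.2cm]
\draw (0,0)--(0.6,0);
\node at (1,0) {$\cdots$};
\draw (1.4,0)--(8,0);
\draw (3,0)--(3,-1);
\foreach \x in {0,2,3,4,5,6,7,8} {\fill (\x,0) circle (2.5pt);}
\fill (3,-1) circle (2.5pt);
\foreach \x in {0,2,3,4,6,7,8} {\node[above=3pt] at (\x,0) {\small $-2$};}
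\node[above=2pt] at (5,0) {\small $-2j-1$};
\node[left=3pt] at (3,-1) {\small $-2$};
\node[below=3pt] at (0,0) {$u_{1}$};
\node[below=3pt] at (2,0) {$u_{8j-2}$};
\node[below=3pt] at (3.22,0) {$a_{2}$};
\node[right=2pt] at (3,-1) {$a_{1}$};
\node[below=3pt] at (4,0) {$a_{3}$};
\node[below=3pt] at (5,0) {$e$};
\node[below=3pt] at (6,0) {$c_{1}$};
\node[below=3pt] at (7,0) {$c_{2}$};
\node[below=3pt] at (8,0) {$c_{3}$};
\end{tikzpicture}
\end{center}

\noindent We use the same letter for a vertex, its sphere, and the homology class of that sphere. These classes form a basis of $H_{2}(P)$. Each of the chains $(a_{1},a_{2},a_{3})$ and $(c_{1},c_{2},c_{3})$ has a regular neighborhood in $\Int P$ which is a copy of $A$.

This tree is called $\Gamma'_{j}$ in \cite[Section 6.2]{Joh}. We include the standard verification of its properties.

\begin{lem}\label{lem: plumbing}
We have $\partial P=-N_{j}$, $b^{+}(P)=0$, $b^{-}(P)=8j+4$, and $b_{1}(N_{j})=1$.
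\end{lem}

\begin{proof}
Start with $-N_{j}=S^2\big(2,\,8j-1,\,-\frac{16j-2}{8j+1}\big)$ and perform a $(-1)$-twist along each of the first two meridians. The central framing becomes $-2$, and the coefficients of the meridians become the negatives of
\begin{align*}
    2,\qquad \frac{8j-1}{8j-2}=[\,\underbrace{2,\ldots,2}_{8j-2}\,],\qquad \frac{16j-2}{8j+1}=2-\frac{1}{2j+1-\frac{3}{4}}=[2,2j+1,2,2,2],
\end{align*}
where $[x_{1},\ldots,x_{k}]=x_{1}-1/[x_{2},\ldots,x_{k}]$. Reverse slam dunks now produce the tree above, with central vertex $a_{2}$. Hence, $\partial P=-N_{j}$.

The $8j+4$ vertices other than $a_{2}$ form three linear chains with weights at most $-2$, so they span a negative definite subspace of $H_{2}(P;\Q)$. Diagonalizing each chain from its outer end, we see that the component of $a_{2}$ orthogonal to this subspace has square
\begin{align*}
    -2+\frac{1}{2}+\frac{8j-2}{8j-1}+\frac{8j+1}{16j-2}=0.
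\end{align*}
This gives the values of $b^{\pm}(P)$. It also shows that the intersection matrix, which presents $H_{1}(N_{j};\Z)$, has nullity $1$.
\end{proof}

\begin{lem}\label{lem: characteristic}
Suppose $w\in H_{2}(P;\F)$ satisfies $w\cdot v=v\cdot v$ in $\F$ for every vertex $v$. Then,
\begin{align*}
    w=a_{1}+a_{3}\hspace{2em}\text{or}\hspace{2em}w=c_{1}+c_{3}.
\end{align*}
\end{lem}

\begin{proof}
Let $w(v)\in\F$ be the coefficient of $v$ in $w$. For $v\neq e$, the equation at $v$ says that the coefficients of the neighbors of $v$ sum to zero. The equations at $a_{1}$, $a_{3}$, and $c_{3}$ therefore give
\begin{align*}
    w(a_{2})=w(e)=w(c_{2})=0.
\end{align*}
Set $w(u_{0})=0$ and $u_{8j-1}=a_{2}$. For $1\leq i\leq 8j-2$, the equation at $u_{i}$ reads $w(u_{i-1})=w(u_{i+1})$. So $w(u_{i})=w(u_{0})=0$ for even $i$, and $w(u_{i})=w(a_{2})=0$ for odd $i$. The equations at $a_{2}$, $c_{2}$, and $e$ now become
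\begin{align*}
    w(a_{1})=w(a_{3}),\qquad w(c_{1})=w(c_{3}),\qquad w(a_{3})+w(c_{1})=1,
\end{align*}
which leaves the two stated possibilities.
\end{proof}

\section{Spin fillings of $N_{j}$}\label{section: fillings}
In this section, we close up an arbitrary spin filling of $N_{j}$ and deduce both theorems.

\begin{prop}\label{prop: closing}
Suppose $X$ is a spin 4-manifold with oriented boundary $N_{j}$. Then there is a closed spin 4-manifold $W$ with indefinite intersection form such that
\begin{align*}
    b^{+}(W)\leq b^{+}(X)+2\hspace{2em}\text{and}\hspace{2em}\sigma(W)=\sigma(X)-8j.
\end{align*}
\end{prop}

\begin{proof}
\underline{Step (1)}: \textit{Cap off.} Let $Z=X\cup_{N_{j}}P$. By Lemma \ref{lem: plumbing} and Novikov additivity,
\begin{align*}
    \sigma(Z)=\sigma(X)-8j-4\hspace{2em}\text{and}\hspace{2em}b^{-}(Z)\geq b^{-}(P)=8j+4.
\end{align*}
Consider the Mayer--Vietoris sequence
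\begin{align*}
    H_{2}(X;\Q)\oplus H_{2}(P;\Q)\to H_{2}(Z;\Q)\to H_{1}(N_{j};\Q)\cong\Q.
\end{align*}
The first map preserves intersection numbers, where the direct sum is orthogonal. A positive definite subspace of $H_{2}(Z;\Q)$ of dimension $b^{+}(Z)$ meets the image of this map in dimension at least $b^{+}(Z)-1$, and the intersection lifts to a positive definite subspace of the direct sum. Since $b^{+}(P)=0$, we get $b^{+}(Z)\leq b^{+}(X)+1$.

\underline{Step (2)}: \textit{Locate $w_{2}$.} Since $X$ is spin, $w_{2}(Z)$ restricts to zero on $X$. It therefore comes from
\begin{align*}
    H^{2}(Z,X;\F)\cong H^{2}(P,\partial P;\F)\cong H_{2}(P;\F).
\end{align*}
In other words, $w_{2}(Z)$ is Poincar\'e dual to the image of some $w\in H_{2}(P;\F)$. By the Wu formula, $w\cdot v=\langle w_{2}(Z),v\rangle=v\cdot v$ in $\F$ for every vertex $v$. By Lemma \ref{lem: characteristic}, $w$ is represented by two spheres in the interior of one of our two copies of $A$. For that copy, $w_{2}(Z)$ restricts to zero on $Z-\Int A$, so $Z-\Int A$ is spin. On the other hand, $Z$ is not spin, because $e\cdot e$ is odd.

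\underline{Step (3)}: \textit{Exchange.} Lemma \ref{lem: exchange} now gives a closed spin 4-manifold $W$ with
\begin{align*}
    b^{+}(W)=b^{+}(Z)+1\leq b^{+}(X)+2\hspace{2em}\text{and}\hspace{2em}\sigma(W)=\sigma(Z)+4=\sigma(X)-8j.
\end{align*}
It is indefinite since $b^{+}(W)\geq 1$ and $b^{-}(W)=b^{-}(Z)-3\geq 8j+1$.
\end{proof}

\begin{proof}[Proof of Theorem (A)]
Suppose $X$ is a spin 4-manifold with $\partial X=N_{j}$ and $b^{+}(X)=0$. The manifold $W$ of Proposition \ref{prop: closing} has $b^{+}(W)\leq 2$ and $\sigma(W)\leq -8j<0$. By Theorem \ref{thm: closed}(1), $\sigma(W)\leq -16$. Inequality \eqref{eq: furuta} then gives $b^{+}(W)\geq 3$, which is a contradiction.

Now suppose $N_{j}$ is $0$-surgery on a knot $K\subset S^3$. After mirroring $K$ if necessary, we may assume the orientations agree. Attaching a $0$-framed 2-handle to $B^4$ along $K$ gives a simply connected filling of $N_{j}$ with intersection form $(0)$. This filling is spin and negative semi-definite, which we have just ruled out.
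\end{proof}

\begin{proof}[Proof of Theorem (B)]
By Proposition \ref{prop: closing} and inequality \eqref{eq: furuta},
\begin{align*}
    b^{+}(X)+2\geq 1+j-\frac{b^{+}(X)-b^{-}(X)}{8}.
\end{align*}
Multiplying by $8$ and rearranging gives the result.
\end{proof}

\begin{rem}
Any proof of Theorem (A) needs some input that is special to smooth 4-manifolds, because the statement about fillings is false topologically. Indeed, integral surgery on a generator of $H_{1}(N_{j};\Z)\cong\Z$ yields an integer homology sphere $M$, and $N_{j}$ is $0$-surgery on the dual knot in $M$. By Freedman's theorem (see \cite{Fre}), every integer homology sphere bounds a contractible topological 4-manifold. Attaching the 2-handle to such a manifold gives a topological spin filling of $N_{j}$ with intersection form $(0)$.
\end{rem}

\begin{thebibliography}{HKMP19}

\bibitem[Don15]{Donald}
A. Donald, \emph{Embedding Seifert manifolds in $S^4$}, Trans. Amer. Math. Soc. \textbf{367} (2015), 559--595.

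\bibitem[DV16]{DV}
A. Donald and F. Vafaee, \emph{A slicing obstruction from the $10/8$ theorem}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5397--5405.

\bibitem[Fre82]{Fre}
M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Fur01]{Fur}
M. Furuta, \emph{Monopole equation and the $\frac{11}{8}$-conjecture}, Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem[GS99]{GS}
R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol. 20, American Mathematical Society, 1999.

\bibitem[HKMP19]{HKMP}
M. Hedden, M. H. Kim, T. E. Mark, and K. Park, \emph{Irreducible 3-manifolds that cannot be obtained by 0-surgery on a knot}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7619--7638.

\bibitem[Joh25]{Joh}
P. K. Johnson, \emph{On the involutive Heegaard Floer homology of negative semidefinite plumbed 3-manifolds with $b_{1}=1$}, Algebr. Geom. Topol. \textbf{25} (2025), 827--885. Numbering refers to arXiv:2108.13548.

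\bibitem[KM61]{KM}
M. A. Kervaire and J. W. Milnor, \emph{On 2-spheres in 4-manifolds}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1651--1657.

\bibitem[LP24]{LP}
B. Liu and L. Piccirillo, \emph{Bounding the Dehn surgery number by $10/8$}, arXiv:2405.16904 (2024).

\bibitem[LRS15]{LRS}
A. S. Levine, D. Ruberman, and S. Strle, \emph{Nonorientable surfaces in homology cobordisms}, with an appendix by I. M. Gessel, Geom. Topol. \textbf{19} (2015), 439--494.

\bibitem[Rok52]{Rok}
V. A. Rokhlin, \emph{New results in the theory of four-dimensional manifolds}, Doklady Akad. Nauk SSSR \textbf{84} (1952), 221--224.

\bibitem[Ue01]{Ue}
M. Ue, \emph{On the intersection forms of spin 4-manifolds bounded by spherical 3-manifolds}, Algebr. Geom. Topol. \textbf{1} (2001), 549--578.

\end{thebibliography}

\end{document}
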